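\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bT{{\mathbb T}}
\newcommand\re{{\mathrm e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Zeros via Lagrange's formula]{Zero asymptotics for perturbations
of the sine via Lagrange's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D15, Secondary 42A38}
\keywords{Entire functions, asymptotics of zeros, Fourier coefficients,
Lagrange's formula}

\begin{abstract}
We give a short proof of the theorem of Hryniv and Mykytyuk that, for
$f$ in a suitable convolution algebra $X\hookrightarrow L_1(0,1)$, the
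zeros of $\sin z+\int_0^1 f(t)\re^{iz(1-2t)}\,dt$ differ from the
points $\pi n$ by the Fourier coefficients of some $g\in X$. Up to a
trigonometric polynomial, $g$ is an explicit contour integral.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the zeros of the entire functions
\begin{equation}\label{eq:F}
    F_f(z):=\sin z+\int_0^1 f(t)\re^{iz(1-2t)}\,dt,
    \qquad f\in L_1(0,1),
\end{equation}
which arise as characteristic functions of Sturm--Liouville and Dirac
operators. Zeros are always counted with multiplicity. They can be
listed as $z_n=\pi n+\zeta_n$, $n\in\bZ$, with $\zeta_n\to0$, and one
wants to know how the remainders $\zeta_n$ reflect the properties
of~$f$. An early answer is due to Levin and Ostrovski\u\i~\cite{LO}.

\begin{theoremA}
If $1<p\le2$ and $f\in L_p(0,1)$, then $(\zeta_n)\in\ell_{p/(p-1)}$.
\end{theoremA}

Hryniv and Mykytyuk treated $f$ from Sobolev spaces in~\cite{HMas}.
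In~\cite{HM} they then described the remainders completely, for a wide
class of spaces, in terms of the Fourier coefficients
\[
    e_n(h):=\int_0^1h(t)\re^{-2\pi int}\,dt .
\]
The journal version~\cite{HMj} of that preprint also covers $L_\infty$.
For square integrable $f$, the stability of the correspondence between
$f$ and the zeros is studied in \cite[Appendix~A]{Hr} and~\cite{Bu}.

Our purpose is to prove the main theorem of~\cite{HM} in a simpler way.
As there, $X$ is a complex Banach space, continuously embedded in
$L_1(0,1)$, such that
\begin{itemize}
\item[(A1)] $X$ is closed under the periodic convolution
    $(h*k)(x):=\int_0^1h(\{x-s\})k(s)\,ds$, where $\{\cdot\}$ is the
    fractional part;
\item[(A2)] multiplication by $t$ is a bounded operator on $X$;
\item[(A3)] the functions $\chi_n(t):=\re^{2\pi int}$, $n\in\bZ$, lie in
    $X$ and span a dense subspace.
\end{itemize}

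\begin{theorem}[\cite{HM}]\label{thm:main}
For each $f\in X$ there is $g\in X$ such that the zeros of $F_f$ are the
numbers $\pi n+e_n(g)$, $n\in\bZ$. Every enumeration
$z_n=\pi n+\mathrm o(1)$ of the zeros is of this form.
\end{theorem}

The two companion theorems of~\cite{HM} also have short proofs. The
first concerns the dependence of $g$ on $f$, and the second is the
converse of Theorem~\ref{thm:main}.

\begin{theorem}[\cite{HM}]\label{thm:cont}
If $f_0\in X$ and all zeros of $F_{f_0}$ are simple, then the function
$g\in X$ in Theorem~\ref{thm:main} can be chosen to depend continuously
on $f$ in a neighbourhood of~$f_0$.
\end{theorem}

\begin{theorem}[\cite{HM}]\label{thm:inv}
For each $g\in X$ there is exactly one $f\in X$ such that the zeros of
$F_f$ are the numbers $\pi n+e_n(g)$, $n\in\bZ$.
\end{theorem}

In~\cite{HM}, the relations $F_f(\pi n+\zeta_n)=0$ are read as one
nonlinear equation in the algebra $X$, whose coefficients range over an
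auxiliary Banach space. The coefficients are made small by subtracting
trigonometric polynomials, the modified equation is solved by the
contraction principle, and the solution is then matched with the zeros.
We keep two ideas from that proof: to compute in the algebra $X$, and to
discard low frequencies. But we solve no equation. Lagrange's formula
gives $\zeta_n$ as a series of integrals of powers of a Fourier
coefficient. The same series with convolution powers converges
geometrically modulo trigonometric polynomials of a fixed degree, and
its sum is~$g$.

Lagrange's formula is classical \cite[\S7.32]{WW}; see
\cite[Appendix~A]{Cl} for its logarithmic form. Evaluating a Cauchy
integral inside a Banach algebra is likewise a familiar device, which
underlies the holomorphic functional calculus and the implicit function
theorem of Arens and Calder\'on~\cite{AC}. For Theorem~\ref{thm:inv} we
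combine the Neumann series of~\cite{HM} with the old device of moving
finitely many zeros (cf.\ \cite[Theorem~VI]{Le} and the proof of
\cite[Theorem~6]{Bu}). This makes the uniqueness lemma of~\cite{HM},
which rests on Hadamard products, unnecessary. None of the works just
cited is needed to follow the proofs.

A word on normalisation is in order. The preprint~\cite{HM} starts on
$(-1,1)$ and then passes to $(0,1)$, where the convolution is defined
and the theorems are proved, with the kernel $\re^{iz(2t-1)}$. We use
the kernel of~\cite{HMj}. The reflection $t\mapsto1-t$ interchanges the
two kernels, preserves (A1)--(A3), and turns $e_n$ into $e_{-n}$. With
the kernel of~\cite{HM}, the Fourier coefficients must therefore be
taken against $\re^{+2\pi int}$. The opposite sign printed there is a
slip, harmless if $X$ is reflection invariant; see
Remark~\ref{rem:sign}. Our comparisons of proofs refer to~\cite{HM};
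of~\cite{HMj} we have consulted only the abstract.

Theorems~\ref{thm:main} and~\ref{thm:cont} are proved in
Section~\ref{sec:2}, and Theorem~\ref{thm:inv} in Section~\ref{sec:3}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cont}}
\label{sec:2}

By the closed graph theorem and the uniform boundedness principle,
convolution is continuous on $X$. After multiplying the norm of $X$ by a
constant, we thus have $\|h*k\|\le\|h\|\,\|k\|$ and
$\|h\|_{L_1}\le\|h\|$. Let $M$ be multiplication by $i(1-2t)$, which is
bounded on $X$ by (A2). Then $\re^{wM}$ is multiplication by
$\re^{iw(1-2t)}$, so that
\begin{equation}\label{eq:shift}
    (-1)^nF_f(\pi n+w)=\sin w+e_n(\re^{wM}f),
    \qquad n\in\bZ,\quad w\in\bC.
\end{equation}
We write $\bT$ for the positively oriented unit circle and set
\[
    D_n:=\{z: |z-\pi n|\le1\},\qquad
    Q_m:=\{x+iy: |x|,|y|<\pi(m+\tfrac12)\}.
\]
The next two lemmas are classical and do not involve $X$.

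\begin{lemma}\label{lem:count}
If $f\in L_1(0,1)$, then $F_f$ has exactly $2m+1$ zeros in $Q_m$ for all
large~$m$.
\end{lemma}

\begin{proof}
Let $z=x+iy$. The quantity $\re^{-|y|}|F_f(z)-\sin z|$ is at most
$\|f\|_{L_1}$. It tends to $0$ as $|z|\to\infty$: for $f\in C^1[0,1]$ by
integration by parts, and hence for all $f$ by density. On the other
hand, $|\sin z|^2=\sin^2x+\sinh^2y$ gives $\re^{-|y|}|\sin z|\ge\frac14$
on $\partial Q_m$. Now apply Rouch\'e's theorem.
\end{proof}

\begin{lemma}[Lagrange's formula]\label{lem:lagr}
Let $H$ be entire and $|H(w)|<|\sin w|$ on $\bT$. Then
$G(w):=\sin w+H(w)$ has exactly one zero $\zeta$ in $D_0$, and
\[
    \zeta=\frac1{2\pi i}\int_{\bT}\sum_{k=1}^\infty\frac{(-1)^k}{k}
        \Bigl(\frac{H(w)}{\sin w}\Bigr)^k\,dw .
\]
\end{lemma}

\begin{proof}
The integrand is $-L(w)$, where $L:=\log(1+H/\sin)$ is single-valued and
holomorphic near $\bT$ and $L'=G'/G-\cot$. By the residue theorem, the
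identity $\int_{\bT}L'\,dw=0$ says that $G$ has one zero in $D_0$, and
the identity $\int_{\bT}wL'\,dw=-\int_{\bT}L\,dw$ is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_N$ be the span of the $\chi_n$ with $|n|\le N$, and consider the
continuous curve
\[
    u_w:=\frac{\re^{wM}f}{\sin w}\in X,\qquad w\in\bT.
\]
The open sets $\{h:\dist(h,P_N)<\frac12\}$ increase with $N$ and cover
$X$ by (A3). As the curve is compact, we can fix $N$ such that
\begin{equation}\label{eq:N}
    \max_{w\in\bT}\dist(u_w,P_N)<\tfrac12 .
\end{equation}
Since $h*\chi_n=e_n(h)\chi_n$, the finite-dimensional space $P_N$ is a
closed ideal. Hence $X/P_N$ is a Banach algebra, in which the class
$[h]$ has norm $\dist(h,P_N)$. By~\eqref{eq:N}, the series in
\begin{equation}\label{eq:g}
    \gamma:=\frac1{2\pi i}\int_{\bT}\sum_{k=1}^\infty
        \frac{(-1)^k}{k}\,[u_w]^k\,dw
\end{equation}
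converges uniformly in this algebra, so $\gamma\in X/P_N$ is well
defined.

For $|n|>N$, the functional $e_n$ vanishes on $P_N$ and therefore acts
on $X/P_N$ as a multiplicative functional of norm at most $1$. In
particular, $|e_n(u_w)|<\frac12$ on $\bT$. Apply $e_n$ to~\eqref{eq:g}
and use Lemma~\ref{lem:lagr} with $H(w)=e_n(\re^{wM}f)$. In view
of~\eqref{eq:shift}, we find that $z_n:=\pi n+e_n(\gamma)$ is the only
zero of $F_f$ in $D_n$, and that it is simple.

By Lemma~\ref{lem:count}, every large square $Q_m$ contains exactly
$(2m+1)-2(m-N)$ further zeros. Thus $F_f$ has $2N+1$ further zeros in
all; call them $z_{-N},\dots,z_N$. The Fourier coefficients with
$|n|\le N$ of a representative $g\in X$ of $\gamma$ can be prescribed
freely, and we take them to be $z_n-\pi n$. Then $z_n=\pi n+e_n(g)$ for
all $n\in\bZ$.

In any other enumeration of the form $\pi n+\mathrm o(1)$, the $n$-th
zero lies in $D_n$ for large $|n|$ and so equals $z_n$. Passing to it
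changes $g$ only by a trigonometric polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Choose $N$ so that~\eqref{eq:N} holds for $f_0$. The operators
$\re^{wM}/\sin w$, $w\in\bT$, are uniformly bounded, so~\eqref{eq:N}
holds for all $f$ near $f_0$. The series in~\eqref{eq:g} then converges
uniformly in $w$ and $f$, and $\gamma$ is continuous in $f$.

By the implicit function theorem, the simple zeros $z_n(f_0)$,
$|n|\le N$, extend to zeros $z_n(f)$ of $F_f$ that are continuous near
$f_0$. They remain distinct and outside the closed set
$\bigcup_{|k|>N}D_k$, so they are the $2N+1$ further zeros of the
preceding proof. Finally,
\[
    g=J\gamma+\sum_{|n|\le N}\bigl(z_n(f)-\pi n\bigr)\chi_n,
\]
where $J[h]:=h-\sum_{|n|\le N}e_n(h)\chi_n$ defines a bounded operator
from $X/P_N$ to $X$.
\end{proof}

\begin{remark}
In these two proofs (A3) can be weakened. It is enough that $X$ contain
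the trigonometric polynomials and that $h*h$ lie in their closure for
every $h\in X$. One then chooses $N$ with
$\max_{w\in\bT}\dist(u_w*u_w,P_N)<\frac14$, which again yields
$|e_n(u_w)|<\frac12$ for $|n|>N$ and the uniform convergence
in~\eqref{eq:g}. This covers $X=L_\infty(0,1)$, where $h*h$ is
continuous and periodic.
\end{remark}

\section{Proof of Theorem~\ref{thm:inv}}\label{sec:3}

For small $g$ we use the Neumann series from \cite[Section~3]{HM}. Below,
$g^{*k}$ is the $k$-th convolution power of $g$.

\begin{lemma}\label{lem:small}
If $g\in X$ and $\|g\|\le(2\|M\|)^{-1}$, then exactly one $f\in X$
satisfies $F_f(\pi n+e_n(g))=0$ for all $n\in\bZ$.
\end{lemma}

\begin{proof}
Put
\[
    s:=\sum_{k=0}^\infty\frac{(-1)^kg^{*(2k+1)}}{(2k+1)!}\in X,\qquad
    Kf:=\sum_{k=1}^\infty\frac{g^{*k}*M^kf}{k!}.
\]
By~\eqref{eq:shift}, $(-1)^nF_f(\pi n+e_n(g))=e_n(s+f+Kf)$. An
integrable function is determined by its Fourier coefficients, so the
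condition on $f$ is equivalent to $(I+K)f=-s$. This equation has a
unique solution because $\|K\|\le\re^{1/2}-1<1$.
\end{proof}

The next lemma lets us move a single zero to any position.

\begin{lemma}\label{lem:move}
Let $f\in X$, $F_f(a)=0$, and $b\in\bC$. Then
$\frac{z-b}{z-a}F_f(z)=F_h(z)$ for some $h\in X$.
\end{lemma}

\begin{proof}
Put $k:=\re^{aM}f\in X$ and $V(x):=\re^{ia}/(2i)+\int_0^xk(s)\,ds$. The
functions $1$ and $\tau(t):=t$ lie in $X$, and
\[
    \int_0^xk(s)\,ds=\int_0^1(1+x-s)k(s)\,ds-(\tau*k)(x).
\]
Hence $V\in X$. The condition $F_f(a)=0$ means that
$V(1)=\re^{-ia}/(2i)$, so integration by parts gives
\begin{align*}
    F_f(z)&=\sin z+\int_0^1V'(t)\re^{i(z-a)(1-2t)}\,dt\\
          &=2i(z-a)\int_0^1V(t)\re^{i(z-a)(1-2t)}\,dt.
\end{align*}
Since $\frac{z-b}{z-a}=1+\frac{a-b}{z-a}$, we can take
$h:=f+2i(a-b)\re^{-aM}V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
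By (A3) there are $N$ and $p\in P_N$ such that $\tilde g:=g-p$ has norm
at most $\min\{1,(2\|M\|)^{-1}\}$. Put $z_n:=\pi n+e_n(g)$ and
$\tilde z_n:=\pi n+e_n(\tilde g)$, so that $z_n=\tilde z_n$ for $|n|>N$.
Let $\tilde f$ correspond to $\tilde g$ by Lemma~\ref{lem:small}. As
$\tilde z_n\in D_n$ for every $n$, Lemma~\ref{lem:count} shows that the
$\tilde z_n$ are simple zeros of $F_{\tilde f}$ and that there are no
others. Set
\[
    R(z):=\prod_{|n|\le N}\frac{z-z_n}{z-\tilde z_n}.
\]
Applying Lemma~\ref{lem:move} once for each factor, we get
$RF_{\tilde f}=F_f$ with $f\in X$. The zeros of this function are
exactly the $z_n$.

Suppose that $f_1\in X$ and that $F_{f_1}$ also vanishes at the $z_n$,
with at least the prescribed multiplicities. By Lemma~\ref{lem:move}
again, $F_{f_1}/R=F_h$ with $h\in X$. This function vanishes at every
$\tilde z_n$, so $h=\tilde f$ by Lemma~\ref{lem:small}. Therefore
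$F_{f_1}=F_f$, and~\eqref{eq:shift} with $w=0$ gives $f_1=f$.
\end{proof}

\begin{remark}\label{rem:sign}
The signs in the kernel and in $e_n$ do have to be matched. Let
$X:=\{h\in L_1: th\in L_2\}$ with the norm $\|h\|_{L_1}+\|th\|_{L_2}$.
Here (A1) follows from $x\le\{x-s\}+s$, (A2) is clear, and (A3) holds
because $L_2$ is continuously and densely embedded in $X$. Take
$f(t):=t^{-1/2}$ and let $g\in X$ be given by Theorem~\ref{thm:main}.
The function
\[
    -F_f(-z)=\sin z-\int_0^1f(t)\re^{iz(2t-1)}\,dt
\]
has the zeros $\pi n+e_n(g_1)$, where $g_1(t):=-g(1-t)$. If $g_1$ were
in $X$, then $g$ would be in $L_2$. Theorem~\ref{thm:inv} (existence in
$L_2$, uniqueness in $L_1$) would then give $f\in L_2$, which is false.
\end{remark}

\end{document}
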